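\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ber}{\mathbf{Ber}}
\newcommand{\bu}{\mathbf{u}}

\title{Target Charging for Sets of Users:\\
Private Online Prediction with an Almost Linear Mistake Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In private online prediction, each arriving user receives a predicted label
and then reveals the true one. The predictions given to everyone else must be
differentially private in that user's example. Without privacy, the optimal
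number of mistakes is the Littlestone dimension $d$ of the class. With
privacy, the best general bound has been quadratic in $d$. We show that for
every fixed $\gamma>0$, about $d^{1+\gamma}/\eps^2$ mistakes suffice, up to
polylogarithmic factors, even against adaptive adversaries. The optimal
exponent of $d$ is therefore $1$. Our method extends the target-charging
technique of Cohen and Lyu to charges that depend on the data of other users.
It charges small \emph{sets} of users, and a set that exhausts its budget is
never again used together.
\end{abstract}

\section{Introduction}

Many classifiers keep learning from the people they serve. In round
$t=1,\dots,T$ a user presents a point $x_t$, receives a prediction
$\hat y_t\in\{0,1\}$, and supplies the true label $y_t$, which may shape all
later predictions. When the labels agree with some member of a known class
$\calH$, the optimal number of mistakes is the Littlestone dimension $d$ of
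$\calH$~\cite{Lit88}. We ask how many more mistakes are needed when the
examples are protected by differential privacy (DP)~\cite{DMNS06}.

The question was first studied for learners that publish a whole hypothesis in
every round. Golowich and Livni~\cite{GL21} obtained a bound that is doubly
exponential in $d$. Lyu~\cite{Lyu25} reduced the dependence to
$\tilde O(d^{9.5})$ for oblivious adversaries, and Li, Wang and
Ye~\cite{LWY25} obtained logarithmic dependence on $T$ for adaptive ones. In
that model the number of mistakes must grow with
$T$~\cite{CLNSS24,DSS24,LWY24,San26}. Better bounds are available for finite
classes and oblivious adversaries, such as
$\tilde O(\log^{3/2}|\calH|/\eps)$~\cite{AFKT23}.

Kaplan, Mansour, Moran, Nissim and Stemmer~\cite{KMMNS23} introduced the model
considered here, in which a user is shown only their own prediction. Their
predictor works for every class and against adaptive adversaries, and it makes
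$d^2/\eps^2$ mistakes up to polylogarithmic factors. To our knowledge, no
smaller exponent of $d$ has been obtained for general classes, while the lower
bound is linear.\footnote{Sanyal~\cite{San26} recently gave a bound for
private prediction that does not depend on $T$, a feature that our bound does
not have. In the batch (PAC) model, Moran and Yan~\cite{MY26} recently
obtained nearly linear sample complexity for Littlestone classes.}

The square has a simple source. The predictor of~\cite{KMMNS23} splits the
examples among $k$ copies of a non-private learner and takes a noisy vote. The
copies disagree substantially in about $kd$ rounds, and every user pays for
all of these rounds. Advanced composition then requires
$\sqrt{kd}/k\lesssim\eps$, so $k\approx d/\eps^2$.

The Target-Charging Technique (TCT) of Cohen and Lyu~\cite{CL23} suggests a
finer account. In TCT, the part of a computation that leaks information also
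triggers a visible event, a \emph{target hit}, with comparable probability.
The hits can then be billed in place of the computations. The bill can also be
itemized~\cite{KMS21,CL23}: a hit is charged only to the users who contributed
to it, and a user who has paid enough is deleted. This is promising here,
because most users have very little influence on any one vote.

Itemized accounting, including the individual filters of~\cite{FZ21}, needs a
user's charge to be determined by that user's data and the published outputs.
Influence on a learner's vote is not of this kind. Suppose that users $s$ and
$s'$ matter only when both are present. Deleting $s'$ then reveals that $s$ is
present, and deleting $s$ reveals that $s'$ is. One deletion can also change
who is deleted next, so a single user may set off a long cascade. Can target
charging be itemized when the charges are themselves sensitive? And is that
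enough to remove the square?

\section{Overview of Contributions}

We answer both questions positively. The adversary chooses $x_t$ and $y_t$
adaptively from the predictions it has seen. It is \emph{realizable} if its
examples are always consistent with some $h\in\calH$. Privacy must hold for
all adversaries, realizable or not.

\begin{definition}[Challenge DP~\cite{KMMNS23}]
Once during the interaction, the adversary may declare the next round to be a
challenge and supply two labeled examples $z^0,z^1$. In game $G_b$ the
predictor is given $z^b$, and the prediction of that round is withheld from
the adversary. The predictor is \emph{$(\eps,\delta)$-challenge-DP} if
$G_b(E)\le e^\eps G_{1-b}(E)+\delta$ for every adversary, every event $E$ on
its view, and both $b\in\{0,1\}$.
\end{definition}

\begin{theorem}[Almost linear mistake bound]\label{thm:main}
Fix an integer $r\ge1$. Let $\calH$ have Littlestone dimension $d\ge1$, let
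$\eps,\delta,\beta\in(0,1]$, and put $\Lambda=\lceil\ln(8T/\beta)\rceil$.
Algorithm~\ref{algo:main} is $(\eps,\delta)$-challenge-DP. Against every
realizable adversary, with probability at least $1-\beta$ it makes at most
\[
O_r\!\left(d^{\,1+\frac1{r+1}}\cdot\frac{\Lambda^2}{\eps^2}\cdot
\log^{24\cdot2^r}\frac{d\Lambda}{\eps\delta}\right)
\]
mistakes.
\end{theorem}

A standard argument, included in Section~\ref{sec:lower}, gives a linear lower
bound for every class.

\begin{lemma}[Lower bound]\label{lem:lower}
Let $\eps\le1$, $\delta\le\eps/10$ and $T\ge d/\eps$. Every
$(\eps,\delta)$-challenge-DP predictor makes at least $d/(16\eps)$ expected
mistakes on some fixed realizable sequence.
\end{lemma}

Thus when $1/\eps$ and $\log(T/\delta)$ are $d^{o(1)}$, and $T\ge d$, the
optimal number of mistakes is $d^{1+o(1)}$. The theorem concerns mistakes
only. Our predictor takes exponential time, whereas that of~\cite{KMMNS23} is
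as efficient as its base learner. We now describe its three components.

\subsection{A learner that tolerates deletions}

We identify a user with the round in which they arrive, and a set $R$ of users
with the sequence of their examples in order of arrival. We write $R+t$ and
$R-t$ for adding and removing one element. Since we will discard data, we need
a learner that loses little progress when an arbitrary example is removed.

\begin{lemma}[Potential and vote]\label{lem:potential}
There are functions $\Psi(R)\in\mathbb{R}$ and $f(R,x)\in[0,1]$, depending on
$R$ only through its sequence of examples, such that:
\begin{enumerate}
\item $\Psi(\emptyset)=d$, and $\Psi(R)\ge0$ if $R$ is realizable.
\item $|\Psi(R)-\Psi(R-u)|\le1$ for every $u\in R$.
\item $\Psi(R+t)\le\Psi(R)-|f(R,x_t)-y_t|/3$ if $t$ arrives after all of $R$.
\end{enumerate}
\end{lemma}

The construction (Section~\ref{sec:potential}) is weighted
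majority~\cite{LW94} over copies of Littlestone's algorithm, following
Ben-David, P\'al and Shalev-Shwartz~\cite{BPS09}. Our predictor averages the
vote $f(R,x)$ over a random subset $R$ of the stored users.

\subsection{Forbidding a set instead of deleting a user}

Return to the users $s,s'$ who matter only jointly. We delete neither of them,
and only forbid them to appear in $R$ \emph{together}. If $s$ is absent, this
restriction has no effect at all, so it does not have to be concealed for the
sake of $s$. The same holds for $s'$.

Let $S$ be a finite set and let $\calF$ be a family of nonempty
\emph{forbidden} subsets of $S$. A set is \emph{open} if it contains no member
of $\calF$. Fix $Q\ge6$ and $\zeta\in(0,1]$, and put $\eta=\zeta/(2Q)$. We
call $\calF$ \emph{sparse} if each element lies in at most $Q/6$ of its
members. For $g:2^S\to\mathbb{R}$ define
\begin{equation}\label{eq:partial}
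\check g(C)=\sum_{R\subseteq C}(-1)^{|C\setminus R|}g(R),
\qquad
\partial_A g=\sum_{\substack{A\subseteq C\subseteq S\\ C\text{ open}}}
\eta^{|C|}\,\check g(C).
\end{equation}
The number $\partial_Ag$ measures the joint influence of the users in $A$. It
is zero unless $A$ is an open subset of $S$.

\begin{lemma}[Sampling with forbidden sets]\label{lem:sampler}
Let $\calF$ be sparse.
\begin{enumerate}
\item There is a random open set $R\subseteq S$ with
$\partial_\emptyset g=\E\,g(R)$ for all $g$. Adding a new element $t$ to $S$
turns $\partial_\emptyset g$ into $\E[(1-\eta)g(R)+\eta\, g(R+t)]$.
\item Removing an element $s$ from $S$, along with the members of $\calF$ that
contain it, turns $\partial_Ag$ into $\partial_Ag-\partial_{A+s}g$ for every
$A\not\ni s$.
\item If $g$ takes values in $[0,1]$, then for every $u\in S$,
\[
\sum_{A}\zeta^{-|A|}(\partial_Ag)^2\le1
\qquad\text{and}\qquad
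\sum_{A\ni u}\zeta^{-|A|}(\partial_Ag)^2\le\zeta .
\]
\item If changing one element of the argument changes $g$ by at most $1$, then
forbidding one more nonempty set changes $\partial_\emptyset g$ by at most
$\eta$.
\end{enumerate}
\end{lemma}

The distribution of $R$ is a hypergraph version of Shearer's
measure~\cite{She85}. Its existence is a known consequence of zero-freeness of
independence polynomials~\cite{SS05,GMPST24}, and Item~3 is Parseval's
identity on a biased cube~\cite{OD14}. Section~\ref{sec:sampler} gives a full
proof. Item~3 is where the saving comes from: the squared influences of
\emph{all} stored users on one vote sum to at most $\zeta$, however many users
there are.

\subsection{Charging sets of users}

In each round the predictor draws a noisy prediction twice. As in the
black-box boundary wrapper of~\cite{CL23}, the target is that the two draws
differ. On a hit we charge every set $B$ of at most $r$ users for the
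influence of the sets that contain $B$. A set is forbidden once a noisy count
of its charges reaches its budget.

The budget of $\{s\}$ limits what the predictions reveal about $s$. The
counters of the other sets also reveal something about $s$, and by Item~2
above, this is governed by the influence of sets that are larger by one
element. Those sets have budgets of their own. The regress ends at size $r+1$,
where the total influence is too small to need a budget.

\paragraph{Parameters.} With $\Lambda$ as in Theorem~\ref{thm:main}, set
\begin{gather*}
p=\frac\eps8,\qquad \theta=\frac{p}{\Lambda^2},\qquad
K=2^r(5L)^6,\qquad Q=K^{2^r},\qquad
\theta_j=\theta K^{-2^j}\quad(1\le j\le r),\\
\zeta=\theta\, d^{-1/(r+1)}Q^{-3},\qquad \eta=\frac{\zeta}{2Q},\qquad
N=\left\lceil\frac{25d}{\eta}\right\rceil .
\end{gather*}
Here $L$ is the least positive integer with $L\ge2\ln(3N\Lambda/\delta)$.
Since $N$ is polynomial in $L$, $d$, $\Lambda$ and $1/\eps$, such an integer
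exists and $L=O_r(\log(d\Lambda/(\eps\delta)))$. Note that $L\ge4$,
$L\ge\log_2N+1$, $Q\ge K^2$ and $\theta_r=\theta/Q$.

\paragraph{Counters.} Time is divided into at most $N$ epochs. Every
$B\subseteq[T]$ with $1\le|B|\le r$ has a binary-tree
counter~\cite{DNPR10,CSS11} over the epochs, and the letter $B$ ranges over
these sets unless stated otherwise. When the last epoch of a dyadic interval
$I\subseteq[N]$ closes, we create a \emph{record} for $(B,I)$. It is the total
charge to $B$ during $I$ plus fresh noise, drawn from
$\mathcal N(0,\sigma_B^2)$ conditioned on $[-L\sigma_B,L\sigma_B]$, where
$\sigma_B=\theta_{|B|}/(4L^2)$. The estimate $\widetilde W_B$ is the sum of
the at most $L$ records in the dyadic decomposition of the closed epochs. When
an epoch closes, $\widetilde W_B$ is therefore within $\theta_{|B|}/4$ of the
total charge $W_B$.

\begin{algorithm2e}[ht]
\small
\caption{Online Prediction with Set Charging}\label{algo:main}
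\DontPrintSemicolon
$S\gets\emptyset$; $\calF\gets\emptyset$; $n\gets0$
  \tcp*{stored users; forbidden sets; hits in this epoch}
\For{$t=1,\dots,T$}{
  \textbf{Receive} $x_t$\;
  \lIf{$N$ epochs have closed}{\textbf{Predict} $0$ and go to the next round}
  $\partial_{A,t}\gets\partial_A f(\cdot,x_t)$ for all $A$, by
    \eqref{eq:partial} with the current $S$ and $\calF$\;
  Draw $b_t,b'_t\sim\Ber\big(1/(1+e^{-\vartheta_t})\big)$ independently, where
    $\vartheta_t=2\Lambda(2\partial_{\emptyset,t}-1)$\;
  \textbf{Predict} $\hat y_t=b_t$; \textbf{Receive} $y_t$;
    draw $c_t\sim\Ber(p)$\;
  \If{$c_t=1$}{
    $S\gets S+t$\;
    \If(\tcp*[f]{target hit}){$b_t\ne b'_t$}{
      $n\gets n+1$\;
      \textbf{Charge} each $B$ the amount
      $w_{B,t}=\sum_{A\supseteq B,\,|A|\le r}Q^{|A|}\partial_{A,t}^2$\;
    }
  }
  \If{a fresh coin of bias $\min\{1,e^{n-\Lambda}\}$ comes up heads}{
    Close the epoch, create the records that are due, and set $n\gets0$\;
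    Add to $\calF$ every $B$ with $\widetilde W_B\ge\theta_{|B|}$\;
  }
}
\end{algorithm2e}

The following two lemmas are proved in Sections~\ref{sec:utility}
and~\ref{sec:privacy}.

\begin{lemma}[Mistakes]\label{lem:mistakes}
Against a realizable adversary, Algorithm~\ref{algo:main} makes at most
$50d/(\eta p)$ mistakes with probability at least $1-\beta$.
\end{lemma}

Let $s$ denote the challenge round. Let $G_b^+$ be the game $G_b$ with the
coin $c_s$ set to $1$, and let $G^-$ be the game with $c_s$ set to $0$. The
adversary's view in $G^-$ does not depend on $b$.

\begin{lemma}[Privacy of a stored user]\label{lem:onesided}
For every adversary, bit $b$ and event $E$, we have
$G_b^+(E)\le e^2G^-(E)+\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The mistake bound is Lemma~\ref{lem:mistakes}, because
$50d/(\eta p)=6400\,Q^4d^{1+1/(r+1)}\Lambda^2/\eps^2$. Privacy follows as in
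amplification by subsampling~\cite{KLNRS11}. Since $G_b=(1-p)G^-+pG_b^+$,
\[
G_b(E)\le\big(1+(e^2-1)p\big)G^-(E)+p\delta
\qquad\text{and}\qquad
G_{1-b}(E)\ge(1-p)G^-(E).
\]
For $p=\eps/8\le1/8$ we have $(1+(e^2-1)p)/(1-p)\le e^{\eps}$.
\end{proof}

\subsection*{Conclusion}
Target charging can be itemized even when the charges depend on other users'
data, provided that budgets belong to sets. For online prediction this brings
the exponent of the Littlestone dimension from $2$ down to its optimal value
$1$. We leave open whether the factor $d^{o(1)}$ can be made polylogarithmic,
whether $1/\eps^2$ can be replaced by $1/\eps$, and whether the bound can be
achieved efficiently. Our logarithmic factors are large and we have not tried
to optimize them.

\appendix

\section{Preliminaries}

\paragraph*{Notation.} We write $[T]=\{1,\dots,T\}$ and
$\bu^A=\prod_{i\in A}u_i$. A quantity is \emph{predictable} if it is
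determined before the random step under discussion. The \emph{privacy loss} of
an outcome is the logarithm of the ratio of its densities in two experiments.
If the loss is at most $\eps$ with probability at least $1-\delta$ in the
first experiment $P$, then $P(E)\le e^\eps P'(E)+\delta$ for all events $E$,
where $P'$ is the second experiment.

\subsection{Target charging with weights}

The analysis of~\cite{CL23} compares the number of leaking calls with the
number of hits. We use a weighted form of that comparison.

\begin{lemma}[Hits account for exposure]\label{lem:tct}
Let $H_1,\dots,H_T\in\{0,1\}$ have predictable means $\phi_t$, and let
$a_t\in[0,1]$ be predictable. For every $u>0$, with probability at least
$1-e^{-u}$,
\[
\sum_t a_t\phi_t\le2\sum_t a_tH_t+2u .
\]
\end{lemma}
\begin{proof}
Since $1-e^{-a}\ge a/2$ on $[0,1]$, the conditional mean of $e^{-a_tH_t}$ is
at most $e^{-a_t\phi_t/2}$. Hence $\exp\sum_t(a_t\phi_t/2-a_tH_t)$ has mean at
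most $1$. Apply Markov's inequality.
\end{proof}

\subsection{Privacy loss of a single step}

\begin{lemma}[Two noisy predictions]\label{lem:bits}
Let $b,b'$ be independent bits with log-odds $\vartheta$, let
$q=\Pr[b\ne b']$, and let $\ell$ be the privacy loss of $(b,b')$ against
log-odds $\vartheta-\Delta$. If $\lambda\ge1$ and $\lambda|\Delta|\le1$, then
$\E e^{\lambda\ell}\le\exp(\lambda^2\cdot e\,q\,\Delta^2)$.
\end{lemma}
\begin{proof}
Let $a(x)=\ln(1+e^x)$, so that $q=2a''(\vartheta)$. One bit has loss
$\Delta b-a(\vartheta)+a(\vartheta-\Delta)$. The logarithm of its moment
generating function at $\lambda$ is
\[
a(\vartheta+\lambda\Delta)-a(\vartheta)
+\lambda\big(a(\vartheta-\Delta)-a(\vartheta)\big).
\]
The first-order Taylor terms cancel. As $|a'''|\le a''$, we have
$a''\le e\,a''(\vartheta)$ within distance $1$ of $\vartheta$. The expression
is thus at most
$\frac e2a''(\vartheta)(\lambda^2+\lambda)\Delta^2\le
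e\,a''(\vartheta)\lambda^2\Delta^2$. Add the contributions of the two bits.
\end{proof}

\begin{lemma}[One record]\label{lem:record}
Let $z$ be $\mathcal N(0,\sigma^2)$ conditioned on $|z|\le L\sigma$, where
$L\ge4$. Let $|\Delta|\le\sigma$ and
$\ell=(2z\Delta+\Delta^2)/(2\sigma^2)$.
\begin{enumerate}
\item If $|z+\Delta|\le L\sigma$, then $\ell$ is the privacy loss of the
record $\mu+z$ against a record centered at $\mu-\Delta$.
\item $\Pr[|z+\Delta|>L\sigma]\le e^{-L}|\Delta|/\sigma$.
\item $\E e^{\lambda\ell}\le\exp(\lambda^2\Delta^2/\sigma^2)$ for
$\lambda\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item~1 is the ratio of the two densities. The event in Item~2 confines $z$ to
an interval of length $|\Delta|$ on which $|z|\ge(L-1)\sigma$. The density
there is at most $e^{-(L-1)^2/2}/\sigma\le e^{-L}/\sigma$. For Item~3, the
function $\cosh(uz)$ increases with $|z|$, so conditioning only decreases its
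mean and $\E e^{uz}\le e^{u^2\sigma^2/2}$. Hence
$\ln\E e^{\lambda\ell}\le(\lambda^2+\lambda)\Delta^2/(2\sigma^2)$.
\end{proof}

\section{The Potential and the Vote}\label{sec:potential}

We use the defining property of Littlestone's algorithm~\cite{Lit88}. For
every nonempty $V\subseteq\calH$ and point $x$ there is a label $V(x)$ such
that $\{h\in V:h(x)\ne V(x)\}$ is empty or has smaller Littlestone dimension
than $V$.

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
An \emph{expert} is a nonempty subclass $V$ with a weight, and it predicts
$V(x)$. Start with the single expert $\calH$ of weight $4^d$, and process the
examples of $R$ in order. On an example $(x,y)$, an expert with $V(x)=y$ is
unchanged. An expert with $V(x)\ne y$ is replaced by the two experts $V$ and
$\{h\in V:h(x)=y\}$, each with a quarter of its weight, and the second is
dropped if it is empty. Let $Z(R)>0$ be the final total weight, and let
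$f_0(R,x)$ be the fraction of this weight that predicts $1$ on $x$. We have
three facts.
\begin{enumerate}
\item[(a)] If $R$ is consistent with $h\in\calH$, then $Z(R)\ge1$. Follow the
second expert at every split. It always contains $h$ and each split lowers its
dimension, so there are at most $d$ splits.
\item[(b)] $Z(R-u)\le4Z(R)$. After the example of $u$ is processed, every
earlier expert is still present with at least a quarter of its weight. From
then on, experts evolve separately and linearly in their weights.
\item[(c)] If $t$ arrives after $R$, then
$Z(R+t)\le Z(R)\,(1-|f_0(R,x_t)-y_t|/2)$, because the experts that err lose at
least half of their weight.
\end{enumerate}
Define $\Psi(R)=\min_{R'\subseteq R}\log_4Z(R')$. Let $R^*$ be a minimizer,
chosen by a fixed rule from the example sequence of $R$, and put
$f(R,x)=f_0(R^*,x)$. Item~1 follows from (a). For Item~2, the definition and
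(b) give
\[
\Psi(R)\le\Psi(R-u)\le\log_4Z(R^*-u)\le\Psi(R)+1 .
\]
For Item~3, use $\Psi(R+t)\le\log_4Z(R^*+t)$, then (c) and the inequality
$\log_4(1-a/2)\le-a/3$ for $a\in[0,1]$.
\end{proof}

\section{Sampling with Forbidden Sets}\label{sec:sampler}

For an open set $E$, the \emph{link} $\calF/E=\{F\setminus E:F\in\calF\}$ is a
family of nonempty subsets of $S\setminus E$. A set $C\subseteq S\setminus E$
is open in the link exactly when $C\cup E$ is open in $\calF$. Links and
subfamilies of a sparse family are sparse. Put $\kappa=1/Q\le1/6$. For
$\bu\in[0,\kappa]^S$ define
\[
J(\calF)=\sum_{C\text{ open}}(-1)^{|C|}\bu^C,
\qquad
P_g(\bu)=\sum_{C\text{ open}}\check g(C)\,\bu^C .
\]

\begin{lemma}[Positivity]\label{lem:positive}
If $\calF$ is sparse, then $J(\calF)>0$, and $J(\calF/\{v\})\le3J(\calF)$ for
every open singleton $\{v\}$.
\end{lemma}
\begin{proof}
We use induction on $|S|$. For $S=\emptyset$ we have $J=1$. Otherwise fix
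$v\in S$, and let $\calG_0$ be the family of members that avoid $v$, on the
ground set $S-v$. If $\{v\}$ is not open, then $J(\calF)=J(\calG_0)>0$. If it
is open, then
\[
J(\calF)=J(\calG_0)-u_v\,J(\calF/\{v\}).
\]
The link $\calF/\{v\}$ is obtained from $\calG_0$ by adding at most
$1/(6\kappa)$ nonempty sets, and every intermediate family $\calG$ is sparse
on $S-v$. Adding a set $E$ to $\calG$ changes nothing if $E$ is not open.
Otherwise it changes $J$ by $\pm\bu^EJ(\calG/E)$. Applying the induction
hypothesis once for each element of $E$ gives
\[
0\le\bu^EJ(\calG/E)\le(3\kappa)^{|E|}J(\calG)\le3\kappa J(\calG).
\]
Therefore
$J(\calF/\{v\})\le(1+3\kappa)^{1/(6\kappa)}J(\calG_0)\le2J(\calG_0)$, and
$J(\calF)\ge(1-2\kappa)J(\calG_0)\ge\frac23J(\calG_0)$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sampler}]
Expanding $\check g$ and exchanging the sums gives
\begin{equation}\label{eq:average}
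P_g(\bu)=\sum_{R\text{ open}}\bu^R\,J(\calF/R)\;g(R).
\end{equation}
The weights are nonnegative by Lemma~\ref{lem:positive}, and taking
$g\equiv1$ shows that they sum to $1$. So $P_g(\bu)$ is an average of values
of $g$ for every $\bu\in[0,\kappa]^S$.

\medskip\noindent\textbf{Item 1.} Take $\bu=\eta\mathbf 1$ in
\eqref{eq:average}. When a new element $t$ is added, the open sets become the
sets $C$ and $C+t$ with $C$ previously open. Moreover,
$\check g(C+t)=\check g_t(C)-\check g(C)$, where $g_t(R)=g(R+t)$. This gives
the second claim.

\medskip\noindent\textbf{Item 2.} Whether a set $C\not\ni s$ is open depends
only on the members that avoid $s$. The terms that disappear from
\eqref{eq:partial} are those with $s\in C$, and they sum to $\partial_{A+s}g$.

\medskip\noindent\textbf{Item 3.} Let $\rho=\eta/\kappa=\zeta/2$, let $\xi_i$
be independent $\Ber(\rho)$ bits, and put $h(\xi)=P_g(\kappa\xi)\in[0,1]$.
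Writing $\kappa\xi_i=\eta\,(1+(\xi_i-\rho)/\rho)$ and expanding,
\[
h(\xi)=\sum_A\partial_Ag\;\prod_{i\in A}\frac{\xi_i-\rho}{\rho}.
\]
The products are orthogonal, with second moments
$((1-\rho)/\rho)^{|A|}\ge\zeta^{-|A|}$. The first inequality follows from
$\E h^2\le1$. The terms with $u\in A$ sum to $h-\E_{\xi_u}h$, whose second
moment is at most $\rho(1-\rho)\le\zeta$. This gives the second inequality.

\medskip\noindent\textbf{Item 4.} Forbidding $B$ changes nothing unless $B$ is
open, and in that case it subtracts $\partial_Bg$. For
$R\subseteq S\setminus B$ define
$g_B(R)=\sum_{E\subseteq B}(-1)^{|B\setminus E|}g(R\cup E)$. Pairing terms
that differ in one fixed element of $B$ shows that $|g_B|\le2^{|B|-1}$. Since
$\check g(B\cup C)=\check g_B(C)$, the number $\partial_Bg$ equals
$\eta^{|B|}$ times $\partial_\emptyset g_B$ computed in the link $\calF/B$.
The latter is an average of values of $g_B$, so
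$|\partial_Bg|\le\eta(2\eta)^{|B|-1}\le\eta$.
\end{proof}

\section{Invariants and the Mistake Bound}\label{sec:utility}

We put $w_{B,t}=0$ in rounds without a hit, and write
\[
X_A=\sum_{\text{hits }t}\partial_{A,t}^2,
\qquad
W_B=\sum_tw_{B,t}=\sum_{A\supseteq B,\,|A|\le r}Q^{|A|}X_A .
\]
An epoch closes with certainty at its $\Lambda$th hit. So an epoch has at most
$\Lambda$ hits and an execution has at most $N\Lambda$.

Consider a round in which $\calF$ is sparse. Since $Q\zeta\le1$, we have
$Q^{|A|}\le Q\zeta\cdot\zeta^{-|A|}$ for nonempty $A$. Each $A$ contributes to
at most $2^r$ charges. Item~3 of Lemma~\ref{lem:sampler} thus gives
\begin{equation}\label{eq:round}
w_{B,t}\le Q\zeta^2\le\frac{\theta_r}{2\Lambda}
\qquad\text{and}\qquad
\sum_B\frac{w_{B,t}}{\theta_{|B|}}\le\frac{2^rQ\zeta}{\theta_r}
\le\frac{2^r}{Q}\le\frac1K .
\end{equation}

\begin{lemma}[Invariants]\label{lem:inv}
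The following hold at all times in every execution, realizable or not.
\begin{enumerate}
\item Every $B\in\calF$ has $W_B\ge\frac34\theta_{|B|}$. In particular
$B\subseteq S$.
\item Every $B$ has $W_B\le2\theta_{|B|}$, and every user $u$ has
$\sum_{B\ni u}W_B\le2^r\theta_1$.
\item $\calF$ is sparse.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the rounds, so \eqref{eq:round} holds up to and including
the current round. Item~1 follows from the accuracy of the counters. A set
that is not forbidden at the start of an epoch has $W_B<\frac54\theta_{|B|}$
at that time, and by \eqref{eq:round} it is charged at most $\theta_r/2$
during the epoch. A forbidden set is never charged again, since none of its
supersets is open. Hence $W_B\le2\theta_{|B|}$. A set $A\ni u$ with $|A|\le r$
has at most $2^{r-1}$ subsets that contain $u$, so
$\sum_{B\ni u}W_B\le2^{r-1}W_{\{u\}}\le2^r\theta_1$. Finally, by Items~1
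and~2, the number of forbidden sets that contain $u$ is at most
\[
\frac{2^r\theta_1}{\frac34\theta_r}=\frac43\cdot\frac{2^rQ}{K^2}\le\frac Q6 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mistakes}]
We say that the algorithm has \emph{stopped} once $N$ epochs have closed. Call
a round $t$ before that time \emph{hard} if
$|\partial_{\emptyset,t}-y_t|>1/4$. Let $M$ be the number of hard rounds, and
let $H$ be the number of hard rounds with $c_t=1$. Consider three events.
\begin{enumerate}
\item[(a)] Whenever $\partial_{\emptyset,t}$ is within $1/4$ of a label
$y\in\{0,1\}$, we have $b_t=b'_t=y$. In such rounds $|\vartheta_t|\ge\Lambda$,
so this fails with probability at most $2Te^{-\Lambda}$.
\item[(b)] No epoch closes without a hit. This fails with probability at most
$Te^{-\Lambda}$.
\item[(c)] $pM\le2H+2\Lambda$. The coin $c_t$ is drawn after $y_t$ is fixed,
so by Lemma~\ref{lem:tct} this fails with probability at most $e^{-\Lambda}$.
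\end{enumerate}
All three hold with probability at least $1-\beta$, and we assume that they
do. By (a), every hit, and every mistake made before stopping, occurs in a
hard round. In particular there are at most $H$ hits.

We follow the value $\partial_\emptyset\Psi$ for the current $S$ and $\calF$.
It starts at $d$, and it stays nonnegative because it is an average of $\Psi$
over realizable sets. By Item~1 of Lemma~\ref{lem:sampler} and Item~3 of
Lemma~\ref{lem:potential}, storing user $t$ decreases it by at least
\[
\frac\eta3\,\E|f(R,x_t)-y_t|=\frac\eta3\,|\partial_{\emptyset,t}-y_t| .
\]
This is at least $\eta/12$ in a hard round. Forbidding a set increases the
value by at most $\eta$, by Item~4 of Lemma~\ref{lem:sampler}. By
Lemma~\ref{lem:inv} and \eqref{eq:round},
\[
|\calF|\le\frac43\sum_B\frac{W_B}{\theta_{|B|}}\le\frac{4H}{3K}\le\frac H{24}.
\]
Therefore $0\le d-\eta H/12+\eta H/24$, that is, $H\le24d/\eta<N$. By (b), at
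most $H$ epochs close, so the algorithm never stops. By (c), the number of
mistakes is at most $M\le(48d/\eta+2\Lambda)/p\le50d/(\eta p)$.
\end{proof}

\section{Privacy Analysis}\label{sec:privacy}

We prove Lemma~\ref{lem:onesided} and write $G^+$ for $G^+_b$. We may assume
that the adversary is deterministic. The two games are identical until the
challenge round $s$, and they are identical throughout if there is no
challenge or the algorithm has stopped before it. We therefore condition on
the history up to the challenge. We also condition on $(b_s,b'_s)$ and on the
noise of all records of the sets $B\ni s$.

The \emph{transcript} consists of
\begin{itemize}
\item the bits $(b_t,b'_t,c_t)$ of every round $t>s$,
\item the epoch-closing coin of every round $t\ge s$, and
\item the records of all sets $B\not\ni s$ that are created from round $s$ on.
\end{itemize}
It determines the adversary's view. It suffices to prove the inequality of
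Lemma~\ref{lem:onesided} for the conditional laws of the transcript, and then
to average over the conditioning.

A prefix of the transcript determines the state of the algorithm in each game.
Suppose that the state after round $s$ or later is $(S,\calF)$ in $G^+$. In
$G^-$ the user $s$ is not stored, so the sets containing $s$ are never charged
and never forbidden. The decisions on all other sets are read from the
transcript. Hence the state in $G^-$ is $S-s$ together with the members of
$\calF$ that avoid $s$, which form a sparse family.

Unmarked symbols refer to $G^+$, and a superscript $-$ marks the same quantity
computed from the state in $G^-$. By Item~2 of Lemma~\ref{lem:sampler},
\begin{equation}\label{eq:twogames}
\partial^-_{A,t}=\partial_{A,t}-\partial_{A+s,t}
\qquad\text{for all $t>s$ and $A\not\ni s$.}
\end{equation}
The two games have the same hits after round $s$, and $w^-_{B,s}=0$. The
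bounds \eqref{eq:round} hold in both games. The totals $X_A$ and $W_B$ below
are taken at the end of $G^+$.

\subsection{The counters have low sensitivity}

\begin{lemma}[Sensitivity of the charges]\label{lem:sens}
For $B\not\ni s$ let $\Delta_B=\sum_{t\ge s}|w_{B,t}-w^-_{B,t}|$. In every
execution of $G^+$,
\[
\sum_{B\not\ni s}\Big(\frac{\Delta_B}{\theta_{|B|}}\Big)^2\le\frac{112}K
\qquad\text{and}\qquad
\sum_{B\not\ni s}\frac{\Delta_B}{\theta_{|B|}}\le\frac{2N\Lambda}K .
\]
\end{lemma}
\begin{proof}
The second bound follows by applying \eqref{eq:round} in both games to each of
the at most $N\Lambda$ hits. For the first, let $t>s$ be a hit. By
\eqref{eq:twogames},
\[
w_{B,t}-w^-_{B,t}
=\sum_{\substack{A\supseteq B+s\\|A|\le r}}Q^{|A|}\partial_{A,t}^2
+\sum_{\substack{A\supseteq B,\ s\notin A\\|A|\le r}}Q^{|A|}
\big(2\partial_{A,t}\partial_{A+s,t}-\partial_{A+s,t}^2\big).
\]
Define $U_B=\sum_{A\supseteq B,\,s\notin A,\,|A|\le r}Q^{|A|}X_{A+s}$, and put
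$W_{B+s}=0$ when $|B|=r$. Summing over $t$ and using Cauchy--Schwarz gives
\begin{equation}\label{eq:four}
\Delta_B\le w_{B,s}+W_{B+s}+2\sqrt{W_BU_B}+U_B .
\end{equation}
We divide each of the four terms by $\theta_{|B|}$ and bound its sum of
squares over $B\not\ni s$.

\medskip\noindent\textbf{The challenge round.} By \eqref{eq:round}, the first
term contributes at most $1/K^2\le1/K$.

\medskip\noindent\textbf{Sets that contain $s$.} The budgets satisfy
$\theta_{j+1}/\theta_j^2=1/\theta$. Applying Item~2 of Lemma~\ref{lem:inv}
twice,
\[
\sum_{B\not\ni s}\frac{W_{B+s}^2}{\theta_{|B|}^2}
\le\frac2\theta\sum_{B\not\ni s}W_{B+s}
\le\frac{2^{r+1}\theta_1}{\theta}=\frac{2^{r+1}}{K^2}\le\frac2K .
\]

\medskip\noindent\textbf{The effect of $s$ on other sets.} We have
$\sum_{B\not\ni s}U_B\le2^r\sum_AQ^{|A|}X_{A+s}$, where $A\not\ni s$ and
$1\le|A|\le r$. The terms with $|A|<r$ are covered by the budget of $\{s\}$:
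they sum to at most $W_{\{s\}}/Q\le2\theta_1/Q$.

The terms with $|A|=r$ involve sets of size $r+1$, which have no budget. By
Item~3 of Lemma~\ref{lem:sampler}, each hit adds at most $\zeta^{r+2}$ to
$\sum_{|A|=r}X_{A+s}$. Since $N\le26d/\eta=52Qd/\zeta$, these terms sum to at
most
\[
Q^r\cdot N\Lambda\cdot\zeta^{r+2}
\le52\,d\Lambda\,(Q\zeta)^{r+1}
=52\,\Lambda\,\theta^{r+1}Q^{-2(r+1)}
\le\frac{52\,\theta}{Q^4}\le\frac{\theta_1}Q .
\]
Here we used $\Lambda\theta\le1$ and $Q\ge K^2$. Together with
$\theta_{|B|}\ge\theta/Q$, this gives
\[
\sum_{B\not\ni s}\frac{U_B}{\theta_{|B|}}
\le\frac{3\cdot2^r\theta_1}{\theta}\le\frac3K .
\]
Since $W_B\le2\theta_{|B|}$, the third term of \eqref{eq:four} contributes at
most $8\cdot3/K$. The fourth contributes at most $9/K^2\le1/K$.

\medskip
The square of a sum of four numbers is at most four times the sum of their
squares. The total is therefore at most $4(1+2+24+1)/K=112/K$.
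\end{proof}

\subsection{Proof of Lemma~\ref{lem:onesided}}

We run $G^+$ and bound the privacy loss of the transcript against $G^-$ step
by step. Put $\lambda=2L$. The coins $c_t$ for $t>s$ have the same law in both
games and contribute nothing.

\paragraph{Epoch boundaries.} The counter $n$ differs between the games only
in the epoch that contains round $s$, and there it is larger in $G^+$ by at
most $1$. So a round that does not close this epoch has nonpositive loss, and
the round that closes it has loss at most $1$. The total is at most $1$.

\paragraph{Records.} For $B\not\ni s$, let $\Delta_{B,I}$ be the charge to $B$
during the dyadic interval $I$ in $G^+$ minus that in $G^-$. It is determined
before the noise of the record is drawn. Every epoch lies in at most $L$
dyadic intervals, so $\sum_I|\Delta_{B,I}|\le L\Delta_B$ and
$\sum_I\Delta_{B,I}^2\le L\Delta_B^2$. By Lemma~\ref{lem:sens} and
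$\sigma_B=\theta_{|B|}/(4L^2)$,
\begin{equation}\label{eq:records}
\sum_{B,I}\frac{\Delta_{B,I}^2}{\sigma_B^2}\le\frac{1792L^5}K\le1
\qquad\text{and}\qquad
\sum_{B,I}\frac{|\Delta_{B,I}|}{\sigma_B}\le\frac{8L^3N\Lambda}K\le N\Lambda .
\end{equation}
In particular Lemma~\ref{lem:record} applies to every record. By its Item~2,
the probability that some record falls outside its support in $G^-$ is at most
$N\Lambda e^{-L}\le\delta/3$. We assign to each record the value $\ell$ of
that lemma and the predictable number $v=\Delta_{B,I}^2/\sigma_B^2$.

\paragraph{Predictions.} Consider a round $t>s$ before the algorithm stops,
and let $q_t$ be the conditional probability that $b_t\ne b'_t$. By
\eqref{eq:twogames}, the log-odds in the two games differ by
$4\Lambda\partial_{\{s\},t}$. Item~3 of Lemma~\ref{lem:sampler} gives
$\partial_{\{s\},t}^2\le\zeta\le\Lambda^{-2}Q^{-3}$, so
$\lambda\cdot4\Lambda|\partial_{\{s\},t}|\le1$ and Lemma~\ref{lem:bits}
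applies. We assign to the round its loss $\ell$ and the predictable number
$v=16e\Lambda^2q_t\partial_{\{s\},t}^2$.

This exposure occurs in all rounds, and we now charge it to the hits. Round
$t$ is a hit with probability $pq_t$, and the budget of $\{s\}$ guarantees
$X_{\{s\}}\le W_{\{s\}}/Q\le2\theta_1/Q$. Apply Lemma~\ref{lem:tct} with
$a_t=\partial_{\{s\},t}^2/\zeta$. With probability at least $1-e^{-L}$,
\[
p\sum_tq_t\partial_{\{s\},t}^2\le2X_{\{s\}}+2L\zeta
\le\frac{4\theta}{K^2Q}+\frac{2L\theta}{Q^3}\le\frac\theta K .
\]
As $\theta=p/\Lambda^2$, the numbers $v$ of the predictions then sum to at
most $16e/K\le44/K$.

\paragraph{The total loss.} By Lemmas~\ref{lem:bits} and~\ref{lem:record}, the
running product of $e^{\lambda\ell-\lambda^2v}$ over predictions and records
is a supermartingale that starts at $1$. So with probability at least
$1-e^{-L}$,
\[
\sum\ell\le\lambda\sum v+\frac L\lambda=2L\sum v+\frac12 .
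\]
The three exceptional events have total probability at most
$\delta/3+2e^{-L}\le\delta$. Outside them, \eqref{eq:records} and the bound
for the predictions give $\sum v\le(1792L^5+44)/K\le1/(4L)$, and hence
$\sum\ell\le1$. All records also lie in their supports in $G^-$, so $\sum\ell$
is the actual loss of these steps. Adding the epoch boundaries, the privacy
loss of the transcript is at most $2$ with probability at least $1-\delta$
under $G^+$. \qed

\section{The Lower Bound}\label{sec:lower}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $k=\lfloor1/\eps\rfloor\ge1/(2\eps)$. Follow a uniformly random
root-to-leaf path in a depth-$d$ tree shattered by $\calH$. Present each of
its $d$ labeled examples $k$ times in a row, and repeat the last one until
round $T$. This sequence is realizable.

Fix a round in one of the $d$ blocks, and condition on the labels of the
earlier blocks. Let $\pi_y$ be the probability of predicting $1$ in this round
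when the label of the block is $y$. The inputs that lead to $\pi_0$ and
$\pi_1$ differ only in the labels of fewer than $k$ earlier rounds. Changing
these one at a time and applying challenge DP to each change gives
\[
\pi_1\le e\,\pi_0+e\,k\delta\le e\,\pi_0+e/10 .
\]
The label is uniform, so the probability of a mistake is
\[
\frac{\pi_0+1-\pi_1}2\ge\frac{e\,\pi_0+1-\pi_1}{2e}\ge\frac{1-e/10}{2e}
\ge\frac18 .
\]
The expected number of mistakes is therefore at least $dk/8\ge d/(16\eps)$,
and some fixed path attains this bound.
\end{proof}

\end{document}
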